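\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[marginratio=1:1,height=620pt,width=460pt,tmargin=90pt]{geometry}
\usepackage{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{|\mathbb{B}|}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Eigen-convergence of Gaussian kernelized graph Laplacian\\ over the entire spectrum}
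\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We ask how much of the Laplace-Beltrami spectrum $\{\mu_k\}$ of a closed $d$-dimensional manifold is contained in the normalized graph Laplacian of $N$ random samples, when the affinity is a Gaussian kernel with bandwidth parameter $\eps$. Cheng and Wu proved eigen-convergence for a fixed number of eigenvalues, and other results reach the diffusion scale $\mu_k\sim1/\eps$. We prove convergence of all $N$ eigenvalues $\lambda_k$, read as $\hat\mu_k=-\eps^{-1}\log(1-\eps\lambda_k)$. For uniform data in the connectivity regime, $\max_{2\le k\le N}|\hat\mu_k/\mu_k-1|\to0$ on every real-analytic manifold if and only if $N^{-2/d}\log N\ll\eps\ll N^{-1/d}$. Well inside this window the rate is a power of $N$. On $C^\infty$ manifolds with $d\ge2$, all eigenvalues converge for suitable $\eps$ near the lower end of the window. For a non-uniform density $p$, the density-corrected graph Laplacian recovers the first $Np_{min}\Vol(\M)$ eigenvalues, and we find the exact distortion of the others. Eigenvectors approach the span of the eigenfunctions with nearby eigenvalues for all $k=o(N/\log N)$. No eigen-gap is assumed.
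\end{abstract}

\section{Introduction}

Methods such as Laplacian Eigenmap \cite{BN} and Diffusion Map \cite{CL} describe a point cloud through the eigenpairs of a graph Laplacian. For data sampled on a manifold, they are justified by the convergence of these eigenpairs to those of the Laplace-Beltrami operator. For the Gaussian kernel, Cheng and Wu \cite[Theorems 5.4, 5.5 and 6.7]{CW} proved the following. If $k$ is fixed and $\eps^{d/2+2}\ge C_k\log N/N$, then the $k$-th eigenvalue converges at the \emph{form rate}
\[
\kappa:=\eps+\sqrt{\frac{\log N}{N\eps^{d/2}}},
\]
and the $k$-th eigenvector at the slower rate $\eps+\sqrt{\log N/(N\eps^{d/2+1})}$. The constants depend on $k$ and on the eigen-gaps.

This paper removes the restriction to fixed $k$. The eigenvalues $\lambda_k$ of a normalized Gaussian graph Laplacian are less than $1/\eps$, so they cannot follow the eigenvalues $\mu_k$ of $-\Delta$ past the diffusion scale $\mu_k\sim1/\eps$. However, the Markov matrix of the graph approximates $e^{\eps\Delta}$ \cite{CL,WR}, which suggests the estimator
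\begin{equation}\label{eq:muhat}
\hat\mu_k:=-\eps^{-1}\log(1-\eps\lambda_k).
\end{equation}
For fixed $k$ it differs from $\lambda_k$ by $O(\eps)$. For large $k$ it depends on exponentially small eigenvalues of the Markov matrix, far below both the bias and the sampling noise of its entries. We show that it converges all the same.
\vspace{4pt}

$\bullet$ For uniform data, all $N$ eigenvalues converge simultaneously in relative error, with a rate (Theorem \ref{thm:values}). Within the connectivity regime, we determine the exact range of bandwidths for which this holds on all real-analytic manifolds (Theorem \ref{thm:window}).
\vspace{4pt}

$\bullet$ For non-uniform data, $\hat\mu_k/\mu_k$ approaches an explicit function of $k/N$. It equals one exactly when $k\le Np_{min}\Vol(\M)$, which is the Nyquist limit of the most sparsely sampled region.
\vspace{4pt}

$\bullet$ Eigenvectors converge for all $k=o(N/\log N)$ (Theorem \ref{thm:vectors}). Below the diffusion scale, eigenvalues and eigenvectors both converge at the form rate, uniformly in $k$, as soon as $N\eps^{d/2}\ge C\log N$ (Proposition \ref{prop:low}). This contains the theorems of \cite{CW}.
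\vspace{4pt}

Section \ref{sec:prelim} collects preliminaries, and Sections \ref{sec:step0}--\ref{sec:step23} carry out the four steps of the analysis. The convergence theorems are in Section \ref{sec:main}, and Section \ref{sec:window} shows that the bandwidth window is exact.

{\bf Notations}. Positive constants $c$ (small) and $C$ (large), and those in $O(\cdot)$ and $\asymp$, depend only on $(\M,p)$ and may change from line to line. An event holds \emph{w.h.p.} if it has probability at least $1-N^{-B}$, where $B$ is any exponent fixed in advance, on which the constants may also depend. Thus we may intersect polynomially many such events. We write $\B$ for the volume of the unit ball of $\R^d$, $c_d=\B/(2\pi)^d$, and $B(x,r)$ for Euclidean balls. For a positive compact operator $S$, $\sigma_k(S)$ is the $k$-th largest eigenvalue and $n(\eta;S)$ is the number of eigenvalues exceeding $\eta$.

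\begin{table}[t]
\centering\small
\caption{Summary of results. The last three rows concern admissible $\mu_k$ (Definition \ref{def:adm}).}\label{tab:summary}
\vspace{3pt}
\begin{tabular}{l|l|l|l}
\hline
 & Indices & Quantity & Error bound\\
\hline
\cite{CW} & $k$ fixed & $\lambda_k$; $v_k$ & $\kappa$; $\eps+\sqrt{\log N/(N\eps^{d/2+1})}$\\
Prop. \ref{prop:low} & $\eps\mu_k=O(1)$ & $\hat\mu_k/\mu_k-1$; $\Err_k(\gamma)$ & $\kappa$; $\kappa/\gamma$\\
Thm. \ref{thm:values} & $k\le Np_{min}\Vol(\M)$ & $\hat\mu_k/\mu_k-1$ & $(\theta+\eps k^{1/d})^c$\\
Thm. \ref{thm:values} & $k\le N$ & $\hat\mu_k/\mu_k-\Gamma_p(k/N)$ & $(\theta+\eps k^{1/d})^c$\\
Thm. \ref{thm:vectors} & $k=o(N/\log N)$ & $\Err_k(\gamma)$, $\gamma$ fixed & $(\theta+\eps k^{1/d}+k\log N/N)^{c\gamma}$\\
\hline
\end{tabular}
\end{table}

\subsection{Overview of main results}

\subsubsection{Set-up and assumptions}

The data model is that of \cite{CW}, and it is in force throughout.

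\begin{assumption}\label{ass:M}
$\M$ is a compact connected $d$-dimensional $C^\infty$ submanifold of $\R^{d+q}$ without boundary. The points $x_1,\dots,x_N$ are i.i.d. with law $p\,dV$, where $p\in C^\infty(\M)$ has minimum $p_{min}>0$ and maximum $p_{max}$.
\end{assumption}

Let $K_\eps(x,y)=(4\pi\eps)^{-d/2}e^{-|x-y|^2/4\eps}$ and $W_{ij}=K_\eps(x_i,x_j)$, diagonal included. Let $D$ be the diagonal matrix of row sums of $W$, and $\tilde D$ that of $\tilde W=D^{-1}WD^{-1}$. The graph Laplacians are
\[
L_{un}=\frac{D-W}{p\eps N},\qquad L_{rw}=\frac{I-D^{-1}W}{\eps},\qquad \tilde L_{rw}=\frac{I-\tilde D^{-1}\tilde W}{\eps}.
\]
The first two are used only when $p$ is uniform, and the last two are called \emph{normalized}. Their eigenvalues are $0=\lambda_1\le\dots\le\lambda_N$, with eigenvectors $v_k$, $\|v_k\|_2=1$. In the normalized cases $\eps\lambda_N<1$ almost surely, since the Gaussian kernel is strictly positive definite, so \eqref{eq:muhat} is well defined. We always assume $\kappa\le c$, so that $\eps\le c$ and $1/\eps\le N^{2/d}$.

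Let $0=\mu_1<\mu_2\le\cdots$ and $\psi_k$ be the eigenvalues and real orthonormal eigenfunctions of $-\Delta$, and let $\rho_Xf=(f(x_i))_{i=1}^N$. Since no gap is assumed, the eigenvector error is measured against a spectral window of relative width $\gamma\in(0,1]$:
\[
\Err_k(\gamma):=\min\big\{\|v_k-\rho_Xf\|_2:\ f\in{\rm Span}\{\psi_j:|\mu_j-\mu_k|\le\gamma\mu_k\}\big\}\le1.
\]
For fixed $k$ and small $\gamma$, the span is the eigenspace of $\mu_k$.

How far we go beyond the diffusion scale depends on the regularity of $\M$.

\begin{definition}\label{def:adm}
Fix any $A\ge1$. A level $\mu>0$ is \emph{admissible} if

(a) $\M$ is a real-analytic submanifold and $\eps\sqrt\mu\le c_*$, or

(b) $\eps\mu\le A\log(1/\eps)$ and $\eps\le\eps_*(A)$.
\end{definition}

\noindent
Here $c_*$ and $\eps_*(A)$ are small constants, and no other constant in Sections \ref{sec:prelim}--\ref{sec:main} depends on $A$. The proofs also use bounded multiples of admissible levels, which only affects the choice of $c_*$ and $\eps_*$. The sampling error is governed by
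\[
\theta:=\frac{\log N}{\min\{N\eps^{d/2},\ \eps N^{2/d}\}}.
\]
Finally, for $0<\alpha\le1$ let $b(\alpha)\in(0,p_{max}]$ solve $\int_\M\min\{p,b\}\,dV=\alpha$, and set
\[
\Gamma_p(\alpha):=\big(b(\alpha)\Vol(\M)/\alpha\big)^{2/d}.
\]
This function is bounded and continuous. It equals $1$ for $\alpha\le p_{min}\Vol(\M)$ and exceeds $1$ for larger $\alpha$. Table \ref{tab:summary} lists the results in this notation.

\subsubsection{Road-map of analysis}

Functions of frequency at most $\sqrt\mu$ have $c_d\mu^{d/2}$ degrees of freedom per unit volume, while the data supply $Np$ points per unit volume. We prove that the number of Markov eigenvalues above $e^{-\eps\mu}$ is close to the integral of the smaller of these two densities.

\begin{itemize}
\item[-] Step 0. Below the diffusion scale, we compare the graph and manifold Dirichlet forms in relative error, on all functions at once.
\item[-] Step 1. We show that the integral operator with kernel $K_\eps$ has eigenvalues $e^{-\eps\mu_k(1+o(1))}$ at all admissible levels.
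\item[-] Step 2. When $\mu^{d/2}\ll N$, a relative perturbation bound passes this count to the sample.
\item[-] Step 3. When $\mu^{d/2}$ is comparable to $N$, perturbation fails. We bound the count from above by approximation, and from below by interpolation at random nodes.
\end{itemize}

\subsection{More related works}

Bounds for growing $k$ appear in \cite{BIK,GGHS} for compactly supported kernels and in \cite{Wahl} for the Gaussian kernel. The relative error there is small only when $\eps\mu_k\ll1$. In Euclidean domains, \cite{AV} treats graphs down to the percolation scale, and so reaches $k=o(N)$ for $d\ge3$, with a homogenized limit operator. We know of no earlier result giving a vanishing relative error for a positive fraction of the spectrum.

For fixed $k$, \cite{GLV} obtained the rate $N^{-2/(d+4)}$, up to logarithms, for both eigenvalues and eigenvectors, and \cite{BP} gives first-order expansions for the Gaussian kernel. Divol \cite{Divol} proved a relative sampling error $(N\eps^{d/2})^{-1/2}$ up to the diffusion scale, on very general spaces, for compactly supported kernels under a relative gap condition. Step 0 is a gap-free Gaussian counterpart of \cite{GLV,Divol} and does not improve their rate. It uses a normalized form of the heat interpolation of \cite{CW}, together with relative perturbation theory as in \cite{BD,Divol}.

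Beyond the diffusion scale, the closest work is that of Stankewitz and Wahl \cite{SW}. They compare a kernel matrix with its integral operator, and treat the exact heat kernel of the sphere for $k\log N\le cN$. Step 2 is of the same type; see also \cite{Braun}, and \cite{AM} for the ridge leverage scores it uses. Small eigenvalues of kernel matrices on a fixed point set are studied in \cite{BU}. The density $c_d\mu^{d/2}$ is Landau's \cite{Landau}, and Step 3 is related to work on Vandermonde matrices with random or clustered nodes \cite{TW,KN}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Manifold Laplacian and heat kernel}

Unmarked norms and inner products are those of $L^2(\M,dV)$. Let $E_\mu={\rm Span}\{\psi_j:\mu_j\le\mu\}$, with orthogonal projection $\Pi_\mu$. The pointwise Weyl law \cite{Hor} states that, uniformly in $x$ and $\mu\ge1$,
\begin{equation}\label{eq:weyl}
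\sum_{\mu_j\le\mu}\psi_j(x)^2=c_d\mu^{d/2}\big(1+O(\mu^{-1/2})\big).
\end{equation}
Hence $c_d\Vol(\M)\mu_k^{d/2}=k(1+O(k^{-1/d}))$, and $\|f\|_\infty^2\le C\mu^{d/2}\|f\|^2$ for $f\in E_\mu$.

Let $Q_t=e^{t\Delta}$ have kernel $H_t$. For $t\le1$ we have the Gaussian bounds \cite{LY}
\begin{equation}\label{eq:LY}
c\,t^{-d/2}e^{-d_\M(x,y)^2/3t}\le H_t(x,y)\le C\,t^{-d/2}e^{-d_\M(x,y)^2/5t}.
\end{equation}
When $r=|x-y|\le\eps^{1/3}$, the parametrix \cite[Theorem 2.1]{CW} and the relation $d_\M^2=r^2+O(r^4)$ give $H_\eps=K_\eps\,(1+O(\eps+r^2+r^4/\eps))+O(\eps^3)$. For larger $r$ both kernels are $O(\eps^3)$. Therefore
\begin{equation}\label{eq:HK}
|H_\eps-K_\eps|\le C\eps K_{2\eps}{\bf 1}_{\{|x-y|\le\eps^{1/3}\}}+C\eps^3.
\end{equation}

\subsection{Concentration and the weighted kernel matrix}

Besides the scalar Bernstein inequality, we use two results on i.i.d. centered variables $Y_1,\dots,Y_N$.
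\vspace{3pt}

\noindent
(B1) \cite[Section 7.3]{Tropp}, \cite{Minsker}. Let $Y_i$ be self-adjoint Hilbert-Schmidt operators with $\|Y_i\|\le b$, $\|\sum\E Y_i^2\|\le v$ and $\tr\sum\E Y_i^2\le rv$. Then for $x\ge\sqrt v+b/3$,
\[
\Pr\Big[\big\|\textstyle\sum Y_i\big\|>x\Big]\le C(1+r)\exp\Big(-\dfrac{x^2/2}{v+bx/3}\Big).
\]
(B2) \cite{Bousquet}. Let $Y_i$ lie in a separable real Hilbert space, with $\|Y_i\|\le b$ and $\sum\E\langle Y_i,e\rangle^2\le v$ for all unit vectors $e$. Then with probability at least $1-e^{-x}$,
\[
\textstyle\big\|\sum Y_i\big\|\le2\big(\sum\E\|Y_i\|^2\big)^{1/2}+\sqrt{2vx}+2bx.
\]

Put $w_i=1/(Np(x_i))$ and $\nu=\sum_iw_i\delta_{x_i}$, so that $\E\nu=dV$. We identify $\R^N$ with $L^2(\nu)$, where $\|u\|_\nu\asymp N^{-1/2}\|u\|_2$. Let $h_x=H_{\eps/2}(x,\cdot)$ and $m=\sum_iw_ih_{x_i}$.

\begin{lemma}\label{lem:deg}
W.h.p., for all $i$ and all $z\in\M$, the numbers $w_iD_{ii}$, $\sum_jw_jW_{ij}$, $m(z)$ and $\tilde D_{ii}/w_i$ equal $1+O(\kappa)$, and $\nu(B(z,\sqrt\eps))\ge c\eps^{d/2}$.
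\end{lemma}

\begin{proof}
Given $x_i$ or $z$, the first three numbers and $\eps^{-d/2}\nu(B(z,\sqrt\eps/2))$ are sums of independent terms in $[0,C/(N\eps^{d/2})]$. The first three have mean $1+O(\kappa)$, because $\int K_\eps(x,\cdot)f\,dV=f(x)+O_f(\eps)$ for smooth $f$ \cite[Lemma 8]{CL}, and the last has mean of order one. Apply Bernstein's inequality for every $i$ and every $z$ in an $N^{-C}$-net, and pass to all $z$ using $|\nabla h_x|\le\eps^{-C}$. The claim for $\tilde D_{ii}=\sum_jW_{ij}/(D_{ii}D_{jj})$ follows from the first two.
\end{proof}

Let $T$ and $S$ be the integral operators with kernel $K_\eps$ on $L^2(dV)$ and $L^2(\nu)$. By Lemma \ref{lem:deg}, the symmetrized Markov matrix of either normalized Laplacian has entries $\alpha_i\alpha_j\sqrt{w_iw_j}W_{ij}$ with $\alpha_i=1+O(\kappa)$. The min-max principle then gives
\begin{equation}\label{eq:ostrowski}
1-\eps\lambda_k=(1+O(\kappa))\,\sigma_k(S),\qquad1\le k\le N.
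\end{equation}
The error is multiplicative, however small the eigenvalue is.

Let $\HH$ be the reproducing kernel Hilbert space of $K_\eps$ on $\M$, and $K_x=K_\eps(x,\cdot)$. The operators $\Sigma=\int K_x\otimes K_x\,dV$ and $\Sigma_N=\int K_x\otimes K_x\,d\nu$ on $\HH$ have the same non-zero eigenvalues as $T$ and $S$. These are the squared singular values of the restriction maps from $\HH$ to $L^2(dV)$ and $L^2(\nu)$.

\section{Eigen-convergence below the diffusion scale in Step 0}\label{sec:step0}

\begin{proposition}\label{prop:low}
For each of $L_{un}$, $L_{rw}$, $\tilde L_{rw}$, w.h.p., for all $2\le k\le N$ and $0<\gamma\le1$,
\[
\eps\lambda_k=(1-e^{-\eps\mu_k})(1+O(\kappa)),\qquad \Err_k(\gamma)\le Ce^{2\eps\mu_k}\,\kappa/\gamma.
\]
\end{proposition}

The proof follows two lemmas. Let $M_h$ denote multiplication by $h$, and let $\V_x=M_{h_x}-h_x\otimes h_x$. Then $\langle F,\V_xF\rangle$ is the variance of $F$ under $h_x\,dV$, and $\int\V_x\,dV(x)=I-Q_\eps$.

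\begin{lemma}\label{lem:var}
W.h.p., $\sum_iw_i\langle F,\V_{x_i}F\rangle=(1+O(\kappa))\langle F,(I-Q_\eps)F\rangle$ for all $F\in L^2(dV)$.
\end{lemma}

\begin{proof}
By \eqref{eq:LY} and the triangle inequality, $h_x(z)h_x(z')\le C\eps^{-d/2}H_{2\eps}(z,z')$. Writing the variance as $\frac12\iint h_x(z)h_x(z')(F(z)-F(z'))^2$, we obtain
\[
0\preceq\V_x\preceq C\eps^{-d/2}(I-Q_{2\eps})\preceq2C\eps^{-d/2}(I-Q_\eps).
\]
Let $\A$ fix the constants and equal $(I-Q_\eps)^{-1/2}$ on their orthogonal complement. Both $\A\V_x\A$ and $M_{h_x}$ lie between $0$ and $C\eps^{-d/2}I$, and their integrals over $x$ are at most $I$. So $Y_x=\A\V_x\A-M_{h_x}$ satisfies $\|Y_x\|\le C\eps^{-d/2}$ and $\int Y_x^2\,dV\preceq C\eps^{-d/2}I$. Moreover,
\[
Y_x=(\A-I)\V_x\A+\V_x(\A-I)-h_x\otimes h_x
\]
has Hilbert-Schmidt norm at most $\eps^{-C}$, by \eqref{eq:weyl}. Thus (B1) gives $\|\int Y_x\,(d\nu-dV)\|\le C\kappa$ w.h.p. Adding $M_{m-1}$ and using Lemma \ref{lem:deg}, we get $\|\A(\sum_iw_i\V_{x_i}-(I-Q_\eps))\A\|\le C\kappa$. This is the claim for $F$ of mean zero, and neither side changes when a constant is added to $F$.
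\end{proof}

For a symmetric kernel $G$, let $a_G(u)=\frac12\sum_{i,j}w_iw_jG(x_i,x_j)(u_i-u_j)^2$.

\begin{lemma}\label{lem:chain}
On the event of Lemma \ref{lem:deg}, $|a_{K_\eps}(u)-a_{H_\eps}(u)|\le C\eps\,a_{K_\eps}(u)+C\eps^3\min_{\alpha\in\R}\|u-\alpha\|_\nu^2$.
\end{lemma}

\begin{proof}
We have the identity $K_\eps(x,z)K_\eps(z,y)=K_{2\eps}(x,y)K_{\eps/2}(z,\frac{x+y}2)$. If $|x-y|\le\eps^{1/3}$, the midpoint is within $C\eps^{2/3}$ of $\M$. The lower bound on $\nu$ of balls then gives
\[
K_{2\eps}(x,y)\le C\sum_lw_lK_\eps(x,x_l)K_\eps(x_l,y).
\]
Insert this in \eqref{eq:HK}, and use $(u_i-u_j)^2\le2(u_i-u_l)^2+2(u_l-u_j)^2$ and $\sum_jw_jW_{lj}\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Define the interpolation map $\I:L^2(\nu)\to L^2(m\,dV)$ by
\[
\I u=\frac1m\sum_iw_iu_ih_{x_i}.
\]
It is a contraction by Jensen's inequality, and its adjoint is $\I^*F=\rho_XQ_{\eps/2}F$. The quadratic form of $I-\I\I^*$ is $\sum_iw_i\langle F,\V_{x_i}F\rangle$. That of $I-\I^*\I$ is $a_G$, where
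\[
G(x,y)=\int h_xh_y\,m^{-1}dV=(1+O(\kappa))H_\eps(x,y).
\]
The operators $\I^*\I$ and $\I\I^*$ have the same $N$ largest eigenvalues. By Lemma \ref{lem:var}, the $k$-th min-max value of $a_G(u)/\|u\|_\nu^2$ is therefore $(1+O(\kappa))\tau_k$, where $\tau_k:=1-e^{-\eps\mu_k}$. The case $k=2$ gives $a_G(u)\ge c\eps\min_\alpha\|u-\alpha\|_\nu^2$, so Lemma \ref{lem:chain} yields $a_{K_\eps}=(1+O(\kappa))a_G$.

By Lemma \ref{lem:deg}, for each of the three Laplacians, $(\eps\lambda_k,v_k)$ are the eigenpairs of a form $(1+O(\kappa))a_{K_\eps}$ relative to a form $(1+O(\kappa))\|\cdot\|_\nu^2$. This proves the eigenvalue bound.

Now let $\tau=\eps\lambda_k$, and let $v$ be $v_k$ rescaled to $\|v\|_\nu=1$. If two non-negative forms satisfy $a'=(1+O(\kappa))a$, then $|a'(u,u')-a(u,u')|\le C\kappa\sqrt{a(u)a(u')}$. As $a_G(v)\le C\tau$, the eigenvalue equation implies
\begin{equation}\label{eq:resid}
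|\langle(1-\tau-\I^*\I)v,u\rangle_\nu|\le C\kappa\sqrt\tau\,\big(a_G(u)+\tau\|u\|_\nu^2\big)^{1/2},\qquad u\in\R^N.
\end{equation}
Put $F=\I v$ and take $u=\I^*F'$. The contractions $\I,\I^*$ intertwine $\I^*\I$ and $\I\I^*$, so they increase neither the norms nor the two Dirichlet forms. With Lemma \ref{lem:var} and $m=1+O(\kappa)$, this gives
\[
|\langle(1-\tau-Q_\eps)F,F'\rangle|\le C\kappa\sqrt\tau\,\langle(1+\tau-Q_\eps)F',F'\rangle^{1/2}\quad\text{for all }F',
\]
that is, $\sum_j\frac{(\tau_j-\tau)^2}{\tau_j+\tau}\langle F,\psi_j\rangle^2\le C\kappa^2\tau$.

Let $\gamma'=\gamma e^{-\eps\mu_k}$. We may assume $\gamma'\ge C\kappa$, since the claim is trivial otherwise. If $|\mu_j-\mu_k|>\gamma\mu_k$, then $|\tau_j-\tau_k|\ge\gamma'\tau_k$, and the weight in the last sum is at least $c\gamma'^2\tau$. So $F$ is within $C\kappa/\gamma'$ of its projection $F_0$ onto the window. By \eqref{eq:resid}, $\|(1-\tau)v-\I^*F\|_\nu\le C\kappa$. Since $1-\tau\ge\frac12e^{-\eps\mu_k}$, the function $f=Q_{\eps/2}F_0/(1-\tau)$ gives the eigenvector bound.
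\end{proof}

\section{The Gaussian integral operator in Step 1}\label{sec:step1}

From here on, functions may be complex valued, and for a level $\mu$ we write
\[
\Lambda=\eps\mu,\qquad s=\eps\sqrt\mu,\qquad\beta=c_d\mu^{d/2}.
\]
If $\mu$ is admissible and $\Lambda\ge1$, then $\mu^{-1/2}\le\sqrt\eps\le s\le c$ and $\mu\le\eps^{-2}$.

\begin{proposition}\label{prop:pop}
If $\mu$ is admissible and $\Lambda\ge3$, then $n(e^{-\Lambda};T)=\beta\,\Vol(\M)(1+O(s^c))$.
\end{proposition}

The additive comparison \eqref{eq:HK} is useless once $e^{-\Lambda}<\eps$, so we work with the ambient plane waves $e_\omega(x)=e^{i\omega\cdot x}$, $\omega\in\R^{d+q}$. For a profile $\varphi$ on $[0,\infty)$, define
\[
T[\varphi]=c_0\int_{\R^{d+q}}\varphi(|\omega|^2)\,e_\omega\otimes e_\omega\,d\omega,\qquad
\tilde\varphi(y)=\pi^{-q/2}\int_{\R^q}\varphi(y+|v|^2)\,dv,
\]
where $c_0=(2\pi)^{-d}\pi^{-q/2}$. The map $\varphi\mapsto T[\varphi]$ preserves order. For ${\rm Re}\,z>0$, the profile $z^{q/2}e^{-zy}$ gives the operator $T_z$ with kernel $K_z$, and has $\tilde\varphi(y)=e^{-zy}$. In particular $T=T[\varphi_*]$ with $\varphi_*(y)=\eps^{q/2}e^{-\eps y}$. Accordingly, every $F\in\HH$ has a representation
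\begin{equation}\label{eq:rep}
F=\int g(\omega)\sqrt{c_0\varphi_*(|\omega|^2)}\;e_\omega\,d\omega,\qquad\|g\|_{L^2(d\omega)}=\|F\|_\HH,
\end{equation}
with $g$ linear in $F$.

The first lemma is a non-stationary phase estimate, proved with the standard Cauchy estimates on shrinking domains. It is the only place where cases (a) and (b) of Definition \ref{def:adm} differ.

\begin{lemma}\label{lem:wave}
Let $\mu$ be admissible, $\Lambda\ge1$ and $\delta=s^{1/3}$. For $|\omega|^2\le\mu$,
\[
\sum_{\mu_j>(1+\delta)\mu}|\langle e_\omega,\psi_j\rangle|\,\|\psi_j\|_\infty\le\eps^de^{-\Lambda}.
\]
\end{lemma}

\begin{proof}
Put $\Xi=\delta^2\sqrt\mu$. Then $\Xi=s^{-1/3}\Lambda=s^{5/3}/\eps\ge\eps^{-1/6}$. With $\phi(x)=\omega\cdot x$ we have $|\nabla\phi|^2\le\mu$ and
\[
-\Delta(fe_\omega)=(|\nabla\phi|^2f+\mathcal Rf)e_\omega,\qquad\mathcal Rf:=-2i\nabla\phi\cdot\nabla f-i(\Delta\phi)f-\Delta f.
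\]
Fix $\mu_j>(1+\delta)\mu$ and let $P=\mu_j-|\nabla\phi|^2\ge\delta\mu_j/2$. Pairing with $\psi_j$ gives $\langle Pfe_\omega,\psi_j\rangle=\langle(\mathcal Rf)e_\omega,\psi_j\rangle$. So if $b_0=1$ and $b_{l+1}=\mathcal R(b_l/P)$, then $|\langle e_\omega,\psi_j\rangle|\le C\|b_l\|_\infty$ for every $l$.

In case (a), fix $x\in\M$ and extend all coefficients holomorphically to a complex polydisc of radius $c\delta$ about $x$ in an analytic chart. The derivatives of $\phi$ are $O(\sqrt\mu)$, so $|P|\ge\delta\mu_j/4$ on this polydisc. Let $1\le l\le\Xi$, and shrink the radius by $c\delta/(2l)$ at each of $l$ steps. By Cauchy's estimates, one step multiplies the sup norm by at most
\[
C\,\frac{\sqrt\mu\,l/\delta+l^2/\delta^2}{\delta\mu_j}\le\frac{Cl}{\Xi}\cdot\frac\mu{\mu_j}.
\]
With $l=\lfloor c\,\Xi\rfloor$ we get $\|b_l\|_\infty\le e^{-l}(\mu/\mu_j)^l$.

In case (b), $|\partial^\alpha(1/P)|\le C_\alpha\delta^{-|\alpha|}/(\delta\mu_j)$. As $1/\delta\le\sqrt\mu$, induction on $l$ gives $|\partial^\alpha b_l|\le C_{l,\alpha}\delta^{-|\alpha|}\,\Xi^{-l}(\mu/\mu_j)^l$.

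For $l\ge d$, \eqref{eq:weyl} gives $\sum_{\mu_j>\mu}(\mu/\mu_j)^l\|\psi_j\|_\infty\le C\eps^{-2d}$. In case (a) the sum in the lemma is thus at most $C\eps^{-2d}e^{-c\Xi}$, which suffices by the two lower bounds $\Xi\ge s^{-1/3}\Lambda$ and $\Xi\ge\eps^{-1/6}$. In case (b) it is at most $C_l\eps^{l/6-2d}\le\eps^{d+A}$, for a fixed $l=l(A)$ and $\eps\le\eps_*(A)$.
\end{proof}

\begin{lemma}\label{lem:profile}
Let $\Lambda\ge2$ and $0<\gamma\le1$. There are profiles $0\le\varphi_1,\varphi_2\le\varphi_*$ such that:

1) $\varphi_1=\varphi_*$ on $[\mu,\infty)$. The Rayleigh quotient of $T[\varphi_1]$ is at least $e^{-\Lambda}(1-C\eps\Lambda^C)$ on $E_\mu$, and at most $e^{-\Lambda}(1+C\eps\Lambda^C)$ on $E_\mu^\perp$.

2) $\varphi_2=0$ on $[\mu,\infty)$, and $T[\varphi_2]\succeq c(\gamma\Lambda)^{q/2}e^{-\Lambda}\big(\Pi_{(1-\gamma)\mu}-C\eps\gamma^{-C}I\big)$.
\end{lemma}

\begin{proof}
We first compare $T_z$ with $e^{z\Delta}$ at complex times. Let $\varrho=|x-y|^2$. The component of $x-y$ normal to $\M$ at $x$ is $O(\varrho)$, so $\Delta_x\varrho=2d+O(\varrho)$ and $|\nabla_x\varrho|^2=4\varrho+O(\varrho^2)$. For $z=|z|e^{i\alpha}$ with $|\alpha|<\pi/2$, differentiation gives
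\[
|(\partial_z-\Delta_x)K_z(x,y)|\le C|z|^{-d/2}\Big(\frac\varrho{|z|}+\frac{\varrho^2}{|z|^2}\Big)e^{-\varrho\cos\alpha/4|z|}.
\]
By the Schur test, this kernel has operator norm at most $C(\cos\alpha)^{-d/2-2}$. For continuous $f$, $T_zf\to f$ as $z\to0$ along the ray. Duhamel's formula on the ray then yields
\begin{equation}\label{eq:complex}
\|T_z-e^{z\Delta}\|\le C|z|(\cos\alpha)^{-d/2-2}.
\end{equation}
Next let $\varphi(y)=\mu^{-q/2}e^{-y/\mu}\Psi(y/\mu)$, where $\Psi(x)=\int\check\Psi(t)e^{-itx}dt$ is a Schwartz function. With $z=(1+it)/\mu$ we have $\varphi(y)=\int\check\Psi(t)(1+it)^{-q/2}z^{q/2}e^{-zy}dt$. So by \eqref{eq:complex},
\begin{equation}\label{eq:calculus}
\|T[\varphi]-\tilde\varphi(-\Delta)\|\le\frac C\mu\int|\check\Psi(t)|(1+|t|)^{d/2+3}dt\le C\eps\sum_{j\le d+5}\|\Psi^{(j)}\|_{L^1}.
\end{equation}

1) Fix a smooth non-increasing $\chi_1$ with $0\le\chi_1(x)\le e^{-x}$, equal to $e^{-x}$ for $x\ge0$ and constant for $x\le-1$. Set $\varphi_1(y)=\eps^{q/2}e^{-\Lambda}\chi_1(\eps y-\Lambda)$. Then $\tilde\varphi_1$ is non-increasing and $\tilde\varphi_1(\mu)=e^{-\Lambda}$. Here $\Psi(x)=\Lambda^{q/2}e^{-\Lambda}e^x\chi_1(\Lambda(x-1))$, so the error in \eqref{eq:calculus} is at most $C\eps\Lambda^Ce^{-\Lambda}$.

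2) Fix a smooth $0\le\chi_2\le1$, equal to $1$ for $x\le-1/2$ and to $0$ for $x\ge0$. Set $\varphi_2(y)=\eps^{q/2}e^{-\Lambda}\chi_2(\frac{y-\mu}{\gamma\mu})$. Then $\tilde\varphi_2\ge0$, and $\tilde\varphi_2\ge c(\gamma\Lambda)^{q/2}e^{-\Lambda}$ on $[0,(1-\gamma)\mu]$. The error in \eqref{eq:calculus} is at most $C\eps\gamma^{-d-5}\Lambda^{q/2}e^{-\Lambda}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pop}]
Let $\Lambda\ge2$ and $\delta=s^{1/3}$. For a unit vector $f\perp E_{(1+\delta)\mu}$, Lemma \ref{lem:wave} gives $\langle f,T[\varphi_*-\varphi_1]f\rangle\le C\eps^{-d/2}(\eps^de^{-\Lambda})^2$. By Lemma \ref{lem:profile} 1) and $\log(1+x^C)\le Cx$,
\[
\langle f,Tf\rangle\le e^{-\Lambda}(1+C\eps\Lambda^C)\le e^{-(1-\eps^c)\Lambda}.
\]
For a lower bound we use $T\succeq T[\varphi_1]$ and $T\succeq T[\varphi_2]$. If $C\eps\Lambda^C\le\sqrt\eps$, part 1) gives $T\ge(1-\sqrt\eps)e^{-\Lambda}$ on $E_\mu$. Otherwise $\Lambda$ is at least a fixed negative power of $\eps$. Part 2), with $\gamma$ a small positive power of $\eps$, then gives $T\ge c\gamma^{q/2}e^{-\Lambda}>e^{-(1+\eps^c)\Lambda}$ on $E_{(1-\gamma)\mu}$. By the min-max principle,
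\[
n(e^{-(1-\eps^c)\Lambda};T)\le\dim E_{(1+\delta)\mu},\qquad n(e^{-(1+\eps^c)\Lambda};T)\ge\dim E_{(1-\eps^c)\mu}.
\]
Apply these at the levels $\mu/(1\mp\eps^c)$ and use \eqref{eq:weyl}.
\end{proof}

The later steps need one more consequence of Lemma \ref{lem:wave}.

\begin{lemma}\label{lem:split}
Let $\mu$ be admissible, $\Lambda\ge1$ and $\delta=s^{1/3}$. There is a linear map $F\mapsto F_\mu$ from $\HH$ to $E_{(1+\delta)\mu}$ such that, for every finite measure $\xi$ on $\M$,
\[
\|F-F_\mu\|_{L^2(\xi)}^2\le C\Lambda^{q/2}e^{-\Lambda}\|F\|_\HH^2\Big(\xi(\M)+\sup_{x\in{\rm supp}\,\xi}\int K_{1/\mu}(x,y)\,d\xi(y)\Big).
\]
The last factor is $O(1)$ for $\xi=dV$, and $O(\mu^{d/2})$ for a unit point mass.
\end{lemma}

\begin{proof}
Split \eqref{eq:rep} as $F'+F''$ according to $|\omega|^2\le\mu$ or $|\omega|^2>\mu$, and put $F_\mu=\Pi_{(1+\delta)\mu}F'$. By Lemma \ref{lem:wave} and Cauchy-Schwarz, $\|F'-F_\mu\|_\infty\le e^{-\Lambda}\|F\|_\HH$. The squared norm of the map $g\mapsto F''\in L^2(\xi)$ is the norm on $L^2(\xi)$ of the kernel with profile $\varphi_*{\bf 1}_{(\mu,\infty)}$. This profile is at most $\Lambda^{q/2}e^{1-\Lambda}$ times that of $K_{1/\mu}$, and the Schur test for $K_{1/\mu}$ concludes.
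\end{proof}

\section{Counting the empirical eigenvalues in Steps 2-3}\label{sec:step23}

Define $\NN(\beta)=\int_\M\min\{Np,\beta\}\,dV$.

\begin{proposition}\label{prop:count}
Let $\theta\le c$, and let $\mu$ be admissible with $\Lambda\ge4$ and $\beta\le2Np_{max}$. Then w.h.p.
\[
|n(e^{-\Lambda};S)-\NN(\beta)|\le C(\theta+s)^c\beta,
\]
and $n(e^{-\Lambda};S)=N$ if $\beta\ge(1+C(\theta+s)^c)Np_{max}$.
\end{proposition}

We prove three lemmas and combine them at the end of the section. In all of them, $\mu$ is admissible and $\beta\le3Np_{max}$.

\subsection{Step 2: far below the Nyquist limit}

\begin{lemma}\label{lem:mid}
If $\Lambda\ge4$ and $\zeta:=((\beta+\log N)/N)^{1/3}\le c$, then w.h.p.
\[
n(e^{-\Lambda};S)=\beta\,\Vol(\M)(1+O(s^c+\zeta)).
\]
\end{lemma}

\begin{proof}
Let $\eta=e^{-\Lambda}$. Lemma \ref{lem:split} at level $2\mu$ and the sup norm bound on $E_{4\mu}$ give
\[
|F(x)|^2\le C\beta\big(\|F\|^2+\eta\|F\|_\HH^2\big),\qquad F\in\HH.
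\]
Equivalently, $\phi_x=(\Sigma+\eta)^{-1/2}K_x$ satisfies $\|\phi_x\|_\HH^2\le C\beta$. Also $\int\phi_x\otimes\phi_x\,dV\preceq I$. Consider
\[
Z=(\Sigma+\eta)^{-1/2}(\Sigma_N-\Sigma)(\Sigma+\eta)^{-1/2}=\int\phi_x\otimes\phi_x\,(d\nu-dV).
\]
Its $N$ centered summands have Hilbert-Schmidt norm at most $C\beta/N$. For self-adjoint $U$ with $\|U\|_{HS}=1$,
\[
\sum_i\E\,w_i^2\langle\phi_{x_i},U\phi_{x_i}\rangle_\HH^2\le\frac{C\beta}N\int\|U\phi_x\|_\HH^2\,dV\le\frac{C\beta}N.
\]
By (B2), w.h.p. $\|Z\|_{HS}^2\le C\beta(\beta+\log N)/N=C\beta\zeta^3$. So at most $C\beta\zeta$ eigenvalues of $Z$ exceed $\zeta$ in modulus. On a subspace of that codimension, the forms $\Sigma_N+\eta$ and $\Sigma+\eta$ agree up to a factor $1\pm\zeta$. Therefore
\[
n((1+4\zeta)\eta;T)-C\beta\zeta\le n(\eta;S)\le n((1-2\zeta)\eta;T)+C\beta\zeta,
\]
and Proposition \ref{prop:pop} applies to both sides.
\end{proof}

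\subsection{Step 3: upper bound near and above the Nyquist limit}

\begin{lemma}\label{lem:UB}
If $\Lambda\ge1$, then w.h.p. $n(N^Ce^{-\Lambda};S)\le\NN(\beta)+Cs^{1/6}\beta+C\sqrt{N\log N}$.
\end{lemma}

\begin{proof}
Let $\delta=s^{1/3}$, and call a quantity \emph{negligible} if it is at most $N^Ce^{-\Lambda/2}$. For $\beta'\in[\beta,(1+\sqrt\delta)\beta]$, let $\Omega=\{Np>\beta'\}$, and let $\Omega'$ be the set of points of $\M$ within $2\delta$ of $\Omega$. On $\Omega'\setminus\Omega$ we have $(1-C\delta)\beta'\le Np\le\beta'$. There are $c\delta^{-1/2}$ disjoint bands of this form, so we can fix $\beta'$ with $\Vol(\Omega'\setminus\Omega)\le C\sqrt\delta$.

Let $\chi$ be the indicator of the $\delta$-neighborhood of $\Omega$ in $\R^{d+q}$, convolved with a Gaussian of covariance $\mu^{-1/2}I$. Since $\delta^2\sqrt\mu=s^{-1/3}\Lambda$, the following are negligible: $1-\chi$ on $\Omega$, $\chi$ on $\M\setminus\Omega'$, and $\int_{|\omega|>\delta\sqrt\mu}|\hat\chi|$. Also $\int|\hat\chi|\le N^C$.

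Let $\|F\|_\HH\le1$. By \eqref{eq:rep}, $\chi F$ is a superposition of plane waves of total mass at most $N^C$, and the mass on $|\omega|>(1+\delta)\sqrt\mu$ is negligible. By Lemma \ref{lem:wave}, $\|\chi F-f\|_\infty$ is negligible for some $f\in E:=E_{(1+C\delta)\mu}$. Thus $F-f$ is negligible on $\Omega$, and $f$ is negligible off $\Omega'$.

Compress multiplication by ${\bf 1}_{\Omega'}$ to $E$, and let $E'$ be spanned by the eigenvectors with eigenvalue at least $1-\delta$. Taking the trace and using \eqref{eq:weyl},
\[
\dim E'\le(1+C\delta)\beta\,\Vol(\Omega').
\]
The component $f^\perp$ of $f$ orthogonal to $E'$ satisfies $\delta\|f^\perp\|^2\le\int_{\M\setminus\Omega'}|f|^2$. It lies in $E$, so its sup norm is negligible too.

Hence the unit ball of $\HH$ is at negligible $L^2(\nu)$-distance from the space of vectors that agree on $\Omega$ with an element of $E'$. So $n(N^Ce^{-\Lambda};S)\le\dim E'+\#\{i:x_i\notin\Omega\}$. W.h.p. the last count is at most $\int_{\M\setminus\Omega}Np\,dV+C\sqrt{N\log N}$, and the lemma follows.
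\end{proof}

\subsection{Step 3: lower bound near and above the Nyquist limit}

We need that random nodes admit band-limited interpolation up to the critical density, at a cost which is sub-exponential in the bandwidth. The proof is in Appendix \ref{app:fourier}. Put $a=1/(10d+20)$.

\begin{lemma}\label{lem:fourier}
Let $R\ge R_0(d)$ and $y\ge R^{1-a}$. Let $u_1,\dots,u_n$ be i.i.d. uniform on $\R^d/\Z^d$, with $n\le\B R^d$. With probability at least $1-2e^{-y}-2\exp(-R^{d-1/2})$,
\[
\sum_{l\in\Z^d,\ |l|\le R+2y}\Big|\sum_jb_je^{2\pi il\cdot u_j}\Big|^2\ge e^{-Cy}\|b\|_2^2\qquad\text{for all }b\in\mathbb C^n.
\]
\end{lemma}

\begin{lemma}\label{lem:LB}
Suppose $\delta:=s+(\log N/\Lambda)^{a/2}\le c$ and $\Lambda^{d/2}\ge C\log N$. Then w.h.p. the count $n(e^{-(1+C\delta)\Lambda};S)$ is at least $\NN(\beta)-C\sqrt{N\log N}$, and it equals $N$ if $\beta\ge Np_{max}$.
\end{lemma}

\begin{proof}
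Retain each $x_i$ independently with probability $\min\{1,\beta/(Np(x_i))\}$. W.h.p. at least $\NN(\beta)-C\sqrt{N\log N}$ points are retained, and all are if $\beta\ge Np_{max}$. Let $G_t$ be the matrix $(e^{-|x_i-x_j|^2/4t})$ of the retained points. Since $\log N\le\delta^3\Lambda$, powers of $N$ can be absorbed in $e^{\delta\Lambda}$. By Cauchy interlacing it suffices to show that
\begin{equation}\label{eq:goal}
G_\eps\succeq e^{-(1+C\delta)\Lambda}I.
\end{equation}
Set $\eps_1=\eps/(1-\delta)$, $\eps_2=\eps/\delta$ and $r^2=6\eps_2\Lambda=6s^2/\delta\le6\delta$.
\vspace{3pt}

\underline{A local bound}. Fix a point $o$ in an $r$-net of $\M$ with at most $CN$ points. Project the retained points of $B(o,3r)$ orthogonally to points $u_j$ of the tangent plane at $o$. These lie in a cube of side $\ell=6r$. The Gaussian kernel is the product of a tangential and a normal factor, and the latter is positive semi-definite with unit diagonal. By the Schur product theorem, the least eigenvalue of this block of $G_{\eps_1}$ is at least that of $G'=(e^{-|u_i-u_j|^2/4\eps_1})$.

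The projection distorts volume by $1+O(r^2)$, so each sample contributes a point to the cube with density at most $(1+C\delta)\beta/N$. This constant density has mass less than one on the cube. Hence the $u_j$ can be coupled to be a subset of a binomial number of i.i.d. uniform points, with mean number $(1+C\delta)\beta\ell^d=(1+C\delta)\B(\sqrt\mu\,\ell/2\pi)^d$. Take
\[
R=(1+C'\delta)\sqrt\mu\,\ell/2\pi\asymp\Lambda/\sqrt\delta,\qquad y=\delta\Lambda,
\]
with $C'$ large. As $\delta^2R^d\ge\delta^{-1}\log N$, w.h.p. there are at most $\B R^d$ uniform points. Since $\Lambda^{-a}\le\delta^2$, we have $R^{1-a}\le C\delta^{3/2}\Lambda\le y$. Also $y\ge\delta^{-2}\log N$ and $R^{d-1/2}\ge\Lambda^{d/2}\ge C\log N$. So the conclusion of Lemma \ref{lem:fourier} holds w.h.p. for the nodes $u_j/\ell$. In the formula
\[
\sum_{i,j}b_i\bar b_jG'_{ij}=(\eps_1/\pi)^{d/2}\int_{\R^d}\Big|\sum_jb_je^{i\zeta\cdot u_j}\Big|^2e^{-\eps_1|\zeta|^2}d\zeta,
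\]
write $\zeta=2\pi(l+t)/\ell$ with $l\in\Z^d$ and $t\in[0,1)^d$. Keep only $|l|\le R+2y$, where $|\zeta|^2\le(1+C\delta)\mu$. For each $t$, apply the lemma to the coefficients $b_je^{2\pi it\cdot u_j/\ell}$. This gives $G'\succeq\eta_*I$ with $\eta_*=e^{-(1+C\delta)\Lambda}$. By a union bound over $o$, w.h.p. every block of $G_{\eps_1}$ indexed by a ball $B(z,r)$, $z\in\R^{d+q}$, is at least $\eta_*I$.
\vspace{3pt}

\underline{From local to global}. Let $\chi_z(x)=(\pi\eps_2)^{-(d+q)/4}e^{-|x-z|^2/2\eps_2}$, so that $\int\chi_z(x)\chi_z(x')\,dz=e^{-|x-x'|^2/4\eps_2}$. Since $1/\eps=1/\eps_1+1/\eps_2$,
\[
b^*G_\eps b=\int(\chi_zb)^*G_{\eps_1}(\chi_zb)\,dz,\qquad(\chi_zb)_i:=\chi_z(x_i)b_i.
\]
Split $\chi_zb=b'+b''$ into the entries inside and outside $B(z,r)$. The integrand is at least $\frac12\eta_*\|b'\|_2^2-N\|b''\|_2^2$. Moreover $\int_{|z-x|\ge r}\chi_z(x)^2dz\le Ce^{-r^2/2\eps_2}=Ce^{-3\Lambda}$. Thus $G_\eps\succeq(\eta_*/4-CNe^{-3\Lambda})I$, which proves \eqref{eq:goal}.
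\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Note that $\log N/N\le\theta$. If $\beta\le\theta^{1/4}N$, then $\NN(\beta)=\beta\,\Vol(\M)$, and Lemma \ref{lem:mid} gives the claim. If $\beta>\theta^{1/4}N$, the definition of $\theta$ gives
\[
\frac{\log N}{\min\{\Lambda,\Lambda^{d/2}\}}\le C\theta^{1/2},\qquad\sqrt{N\log N}\le\theta^{1/4}\beta.
\]
Apply Lemma \ref{lem:UB} at the level $(1+C\theta^{1/2})\mu$ and Lemma \ref{lem:LB} at the level $(1-C(s+\theta^{a/4}))\mu$. The resulting thresholds lie below and above $e^{-\Lambda}$ respectively. Since $\NN$ is Lipschitz with constant $\Vol(\M)$, both assertions follow.
\end{proof}

\section{Eigen-convergence rate}\label{sec:main}

\subsection{Eigenvalues}

\begin{theorem}[All eigenvalues]\label{thm:values}
Under Assumption \ref{ass:M}, let $\eps\le c$ and $\theta\le c$. Consider $\tilde L_{rw}$, or $L_{rw}$ when $p$ is uniform. With probability at least $1-N^{-9}$, for every $2\le k\le N$ such that $\mu_k$ is admissible,
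\[
\Big|\frac{\hat\mu_k}{\mu_k}-\Gamma_p\Big(\frac kN\Big)\Big|\le C\big(\theta+\eps k^{1/d}\big)^c.
\]
Here $\Gamma_p(k/N)=1$ if and only if $k\le Np_{min}\Vol(\M)$, which covers all $k$ when $p$ is uniform. For $\eps\mu_k\le5$ the right side can be replaced by $C\kappa$.
\end{theorem}

\begin{remark}[Choice of $\eps$]
If $\M$ is real-analytic, all $k\le N$ are admissible once $\eps N^{1/d}\le c$. Any $\eps=N^{-\alpha}$ with $1/d<\alpha<2/d$ then makes the error a negative power of $N$, uniformly in $k$. For $d\ge5$ the same is true of the bandwidth $(\log N/N)^{2/(d+4)}$ recommended for eigenvalues in \cite{CW}.

If $\M$ is only $C^\infty$ and $d\ge2$, take $\eps=A_0N^{-2/d}\log N$ with $A_0$ large. Then $\theta=1/A_0$, and for large $N$ all $k\le N$ are admissible with $A=CA_0$. The error is at most $CA_0^{-c}$, so it tends to zero if $A_0\to\infty$ slowly enough.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:values}]
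If $\eps\mu_k\le5$, then $k\le C\theta N$, so $\Gamma_p(k/N)=1$. Proposition \ref{prop:low} gives $\hat\mu_k=\mu_k(1+O(\kappa))$, and $\kappa\le\eps+\sqrt\theta$.

Let $\eps\mu_k>5$ and $\beta_k=Nb(k/N)$, so that $\NN(\beta_k)=k$ and $\beta_k\asymp k$. For $0<\delta\le1/2$ we have $p\ge(1-\delta/2)p_{max}$ on a ball of radius $c\delta$. Hence
\begin{equation}\label{eq:invert}
\NN(\beta)-\NN((1-\delta)\beta)\ge c\delta^{d+1}\beta\qquad\text{for }\beta\le Np_{max}.
\end{equation}
Choose $\delta$ so that $\delta^{d+1}$ is a large multiple of the relative error $(\theta+\eps k^{1/d})^c$ in Proposition \ref{prop:count}. We apply that proposition at two levels.

At $\beta=(1-\delta)\beta_k$, the count is less than $k$, by \eqref{eq:invert}. At $\beta=(1+\delta)^2\beta_k$, it is at least $k$. Indeed, it equals $N$ if $(1+\delta)\beta_k\ge Np_{max}$, and otherwise \eqref{eq:invert} gives $\NN(\beta)\ge k+c\delta^{d+1}\beta_k$. Therefore
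\[
-\eps^{-1}\log\sigma_k(S)=(\beta_k/c_d)^{2/d}(1+O(\delta))=\Gamma_p(k/N)\,\mu_k\,(1+O(\delta+k^{-1/d})),
\]
by \eqref{eq:weyl}. Here $k^{-1/d}\le C\eps k^{1/d}$. Now use \eqref{eq:ostrowski} and a union bound over $k$.
\end{proof}

\subsection{Eigenvectors}

\begin{theorem}[Eigenvectors]\label{thm:vectors}
In the setting of Theorem \ref{thm:values}, with probability at least $1-N^{-9}$, for every $2\le k\le N$ such that $\mu_k$ is admissible and every $0<\gamma\le1$,
\[
\Err_k(\gamma)\le C_\gamma\Big(\theta+\eps k^{1/d}+\frac{k\log N}N\Big)^{c\gamma}.
\]
For $\eps\mu_k\le5$ the right side can be replaced by $C\kappa/\gamma$.
\end{theorem}

\begin{remark}[Fixed $k$]
If $k$ is fixed and $\mu_k$ is simple, the last bound says that $v_k$ is within $O(\kappa)$ of a multiple of $\rho_X\psi_k$. Up to logarithms, the best eigenvector rate $N^{-2/(d+6)}$ of \cite{CW} becomes $N^{-2/(d+4)}$.
\end{remark}

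\begin{proof}[Proof of Theorem \ref{thm:vectors}]
Let $\mu=\mu_k$, $\Lambda=\eps\mu$, $\sigma=1-\eps\lambda_k$, and let $\vartheta$ be the sum in parentheses. Call an error \emph{small} if it is at most $C_\gamma\vartheta^{c\gamma}$. We may assume $\vartheta\le c_\gamma$. Proposition \ref{prop:low} gives the last sentence of the theorem, and also the first when $e^{4\Lambda}\le1/\kappa$. So we may assume $e^{4\Lambda}>1/\kappa$, which makes $\Lambda^{q/2}e^{-\gamma\Lambda/4}$ small. By Theorem \ref{thm:values},
\[
e^{-(1+\gamma/4)\Lambda}\le\sigma\le e^{-(1-\gamma/4)\Lambda}.
\]
Lemma \ref{lem:deg} at bandwidth $1/\mu$, and (B1) together with \eqref{eq:weyl}, show that w.h.p.
\begin{equation}\label{eq:MZ}
\max_i\int K_{1/\mu}(x_i,\cdot)\,d\nu\le C,\qquad|\langle f,f'\rangle_\nu-\langle f,f'\rangle|\le C\sqrt{\tfrac{k\log N}N}\,\|f\|\|f'\|\quad(f,f'\in E_{2\mu}).
\end{equation}
None of these events depends on $\gamma$.

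Let $v$ be $v_k$ rescaled to $\|v\|_\nu=1$. Define $u$ by $u_i=v_i/(w_iD_{ii})$ for $\tilde L_{rw}$, and $u=v$ for $L_{rw}$. The eigenvalue equation and Lemma \ref{lem:deg} show that $F=\sigma^{-1}\sum_jw_ju_jK_{x_j}$ satisfies $F(x_i)=(1+O(\kappa))v_i$. Likewise $u_i=(1+O(\kappa))v_i$. Consequently
\[
\langle u,Su\rangle_\nu\le C\sigma,\qquad\|F\|_\HH^2\le C/\sigma.
\]

\underline{High frequencies}. Apply Lemma \ref{lem:split} at the level $(1+\gamma/2)\mu$ with $\xi=\nu$. It gives $f\in E_{(1+\gamma)\mu}$ with $\|F-f\|_\nu^2\le C\Lambda^{q/2}e^{-\gamma\Lambda/4}$. So $\|v-f\|_\nu$ and $\|u-f\|_\nu$ are small, and $\|f\|\le C$ by \eqref{eq:MZ}.
\vspace{3pt}

\underline{Low frequencies}. Define $g\in E_{2\mu}$ by $\langle g,f'\rangle=\langle u,f'\rangle_\nu$ for all $f'\in E_{2\mu}$. By \eqref{eq:MZ}, $\|g-f\|$ is small. By Lemma \ref{lem:wave}, $|\langle g,e_\omega\rangle-\langle u,e_\omega\rangle_\nu|\le C\eps^de^{-\Lambda}$ for $|\omega|^2\le\mu$. Take $\varphi_2$ from Lemma \ref{lem:profile} at the level $(1-\gamma/2)\mu$, with width $\gamma/2$. As $\varphi_2\le\varphi_*{\bf 1}_{[0,\mu]}$,
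\[
\langle g,T[\varphi_2]g\rangle\le2\langle u,Su\rangle_\nu+Ce^{-2\Lambda}\le Ce^{-(1-\gamma/4)\Lambda}.
\]
The lower bound on $T[\varphi_2]$ now gives $\|\Pi_{(1-\gamma)\mu}\,g\|^2\le C_\gamma(e^{-\gamma\Lambda/4}+\eps)$. Hence $\Pi_{(1-\gamma)\mu}f$ is small in $L^2(dV)$, and so in $L^2(\nu)$. The real part of $f-\Pi_{(1-\gamma)\mu}f$ lies in the window and is at small distance from $v$.
\end{proof}

\section{The bandwidth window}\label{sec:window}

\begin{theorem}\label{thm:window}
Let $\eps=\eps_N\to0$ with $N\eps^{d/2}/\log N\to\infty$. Let $p$ be uniform, and consider either normalized Laplacian. Then $\max_{2\le k\le N}|\hat\mu_k/\mu_k-1|\to0$ in probability for every real-analytic $\M$ of dimension $d$ if and only if
\[
\eps N^{2/d}/\log N\to\infty\qquad\text{and}\qquad\eps N^{1/d}\to0.
\]
If the first condition fails, convergence fails on every $\M$.
\end{theorem}

\begin{proof}
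Sufficiency follows from Theorem \ref{thm:values}. For necessity we pass to a subsequence on which one condition is violated. By \eqref{eq:ostrowski} it is enough to study $\sigma_N(S)$.
\vspace{3pt}

\underline{Large bandwidth: curvature}. Suppose $\eps N^{1/d}\ge c_1>0$, and let $\M\subset\R^{2d}$ be the product of $d$ unit circles. In angular coordinates, $e^{-|x-x'|^2/4\eps}$ has Fourier coefficients $\hat K_l=\prod_{i=1}^de^{-t}I_{|l_i|}(t)$, where $t=1/(2\eps)$ and $I_j$ is the modified Bessel function. We have $e^{-t}I_0(t)\ge ct^{-1/2}$, and $I_j(t)/I_{j-1}(t)\ge t/(j+\sqrt{j^2+t^2})$ by \cite{Amos}. Thus
\[
-\log\hat K_l\le C\log N+\sum_{i=1}^d\sum_{j=1}^{|l_i|}{\rm arcsinh}(2\eps j).
\]
Let $\B R^d=N$ and $y=R^{1-a}$, so that $\mu_N=R^2(1+o(1))$. The double sum is at most $\eps(|l|^2+\sqrt d\,|l|)$. If $|l|>R/2$, it contains at least $cR$ terms with $j\ge cR$. For these, $2\eps j$ is bounded below, so ${\rm arcsinh}(2\eps j)$ is smaller than $2\eps j$ by a fixed factor. In all cases, the double sum is at most $(1-c_2)\eps R^2$ for $|l|\le R+2y$, with $c_2>0$. Lemma \ref{lem:fourier} gives
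\[
-\log\sigma_N(S)\le(1-c_2)\eps R^2+C(y+\log N)
\]
with probability tending to one. As $\eps R^2\ge cc_1R$, this means $\hat\mu_N\le(1-c_2+o(1))\mu_N$.
\vspace{3pt}

\underline{Small bandwidth: close pairs}. Suppose $\eps\mu_N\le A_1\log N$, with $\M$ arbitrary. Then $\mu_N$ is admissible by Definition \ref{def:adm}(b), and $\eps\mu_N\to\infty$. Fix a small $\alpha>0$ and let $\Phi(x)=(\Vol(\M)/N)^{1/2}K_x$, so that $S$ is the Gram matrix of the $\Phi(x_i)$.

Apply Lemma \ref{lem:split} at $\mu=(1-C_d\alpha)\mu_N$, with $C_d$ chosen so that $F\mapsto F_\mu$ has rank at most $(1-2\alpha)N$. Let $U\subset\HH$ be the orthogonal complement of its kernel. Then ${\rm dist}(\Phi(x),U)^2\le\eta_0:=C(\eps\mu)^{q/2}e^{-\eps\mu}$ for all $x$. Put $\eta=2\eta_0/\alpha$, $N'=\lceil(1-\alpha)N\rceil$ and $\Sigma'=\sum_{i\le N'}\Phi(x_i)\otimes\Phi(x_i)$. Let $r_i$ be the distance from $\Phi(x_i)$ to the span of the other $N'-1$ vectors. Then
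\[
\sum_{i\le N'}\frac{r_i^2}{r_i^2+\eta}\le\tr\,\Sigma'(\Sigma'+\eta)^{-1}\le\dim U+\frac{N\eta_0}\eta\le N'-\frac{\alpha N}2.
\]
The first inequality uses $\langle\Phi,(\Sigma'+\eta)^{-1}\Phi\rangle\ge|\langle\Phi,e\rangle|^2/\langle e,(\Sigma'+\eta)e\rangle$, with $\Phi=\Phi(x_i)$ and $e$ its component orthogonal to the other vectors. By exchangeability, $\Pr[r_{N'}^2\le4\eta/\alpha]\ge\alpha/4$.

Let $G(x)$ be the component of $\Phi(x)$ orthogonal to $\Phi(x_1),\dots,\Phi(x_{N'-1})$. With probability at least $\alpha/8$, the set $\mathcal E=\{\|G\|_\HH^2\le4\eta/\alpha\}$ fills a fraction at least $\alpha/8$ of $\M$. Condition on such $x_1,\dots,x_{N'-1}$.

Partition $\M$ into cells of diameter $O(h)$ and volume at least $ch^d$, where $h=N^{-5/(4d)}$. Call a cell \emph{rich} if $\mathcal E$ fills a fraction at least $\alpha/16$ of it. Rich cells fill a fraction at least $\alpha/16$ of $\M$. For a unit vector $e\in\HH$, \eqref{eq:rep} shows that the derivatives of order $j$ of $\langle G(\cdot),e\rangle_\HH$ are $O_j(\eps^{-j/2})$. Now $h/\sqrt\eps\le N^{-1/(4d)}$ and $\eta\ge N^{-A_1}$. So on a coordinate ball of radius $Ch$ containing a cell, a Taylor polynomial of fixed degree approximates this function within $\sqrt\eta$, and its gradient within $\sqrt\eta/h$.

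By the Remez inequality \cite{BG}, the maximum on a ball of a polynomial of fixed degree is bounded by a constant times its maximum on any subset of fixed relative measure. Norms on such polynomials being equivalent, $G$ has Lipschitz constant at most $C_{\alpha,A_1}\sqrt\eta/h$ on every rich cell.

Cut the rich cells into $O(N^{7/4})$ pieces of diameter at most $h'=N^{-7/(4d)}$. With probability tending to one, at least $c\alpha^2N$ of the remaining samples fall in rich cells. By the birthday bound, two of them, $x$ and $x'$, then share a piece with probability tending to one. Give them the coefficients $\pm1$, and optimize the coefficients of $x_1,\dots,x_{N'-1}$. This shows that
\[
\sigma_N(S)\le\|G(x)-G(x')\|_\HH^2\le C_{\alpha,A_1}\,\eta\,(h'/h)^2\le N^{-1/d+C_d\alpha A_1+o(1)}e^{-\eps\mu_N}.
\]
Choose $\alpha$ with $C_d\alpha A_1\le1/(2d)$. Then $\hat\mu_N/\mu_N\ge1+1/(3dA_1)$ with probability at least $\alpha/8-o(1)$.
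\end{proof}

\section{Discussion}

The normalized Gaussian graph Laplacian follows the Laplace-Beltrami spectrum for as long as the samples can resolve the corresponding wavelength. Several limits of this result should be noted. The exponents $c$ are small and have not been optimized. At high indices our error exceeds the remainder in Weyl's law, so individual eigen-gaps are not resolved there. The eigenvalues $1-\eps\lambda_k$ can be as small as $e^{-C\eps N^{2/d}}$, so the theorems concern noiseless data, and computing the top of the spectrum needs extended precision. Beyond the diffusion scale we rely on \eqref{eq:ostrowski}, which needs the diagonal of $W$ and has no analogue for $L_{un}$.

Three questions remain open. We have not shown that analyticity is needed to cover the whole bandwidth window. For $C^\infty$ curves, Definition \ref{def:adm}(b) would reach $k=N$ only below the connectivity regime, which we do not treat. Finally, the eigenvectors with $k$ between $N/\log N$ and $N$ are not described here.

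\appendix

\section{Proof of Lemma \ref{lem:fourier}}\label{app:fourier}

We construct Lagrange interpolation functions. Part 1 is a negative-moment version of the fact that a non-zero integer polynomial has Mahler measure at least one \cite{Mahler}. Products of linear factors, as in Part 5, are a standard tool for clustered nodes \cite{KN}.

Let $\mathcal P_\rho$ be the trigonometric polynomials with frequencies $|l|\le\rho$. Put $R_1=R+R^{1-a}$ and $J=\dim\mathcal P_{R_1}$, so that $n+cR^{d-a}\le J\le CR^d$. Let ${\bf e}(u)=J^{-1/2}(e^{2\pi il\cdot u})_{|l|\le R_1}$. For a finite set $Y$, let $\varrho(u;Y)\in[0,1]$ be the distance from ${\bf e}(u)$ to the span of ${\bf e}(Y)$. It decreases as $Y$ grows, and by duality
\begin{equation}\label{eq:dual}
\varrho(u;Y)=\max\big\{|f(u)|:\ f\in\mathcal P_{R_1},\ f|_Y=0,\ \|f\|_{L^2}\le J^{-1/2}\big\}.
\end{equation}
Every $f$ in \eqref{eq:dual} satisfies $|f(u+iv)|\le e^{2\pi R_1|v|}$. Write $X=\{u_1,\dots,u_n\}$.
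\vspace{3pt}

\underline{1. The determinant}. For $w\in\mathbb C$ and $0\le t\le1/2$, the mean of $|z-w|^{-t}$ over $|z|=1$ is at most $\Gamma(1-t)/\Gamma(1-t/2)^2\le e^{Ct^2}$. For $|w|\le1$ this follows from Parseval's identity for $(1-w\bar z)^{-t/2}$, which shows that the mean is largest at $|w|=1$. For $|w|>1$, use $|z-w|\ge|1-z/w|$.

Let $f$ be a Laurent polynomial in one variable with exponents in $[-R_1,R_1]$ and leading coefficient $f_0$. Factoring $f$ and applying H\"older's inequality, the mean of $|f|^{-t}$ on the circle is at most $|f_0|^{-t}e^{CR^2t^2}$ for $t\le1/(4R_1)$.

Extend the sample to $J$ i.i.d. points and let $\mathcal D=\det(e^{2\pi il\cdot u_j})_{j\le J,\,|l|\le R_1}$. It is a non-zero Laurent polynomial with integer coefficients in $dJ$ independent variables on the circle. Integrate them one at a time, passing to the leading coefficient each time. The last coefficient is a non-zero integer, so $\E|\mathcal D|^{-t}\le e^{CJR^2t^2}$. With $\varrho_j=\varrho(u_j;\{u_1,\dots,u_{j-1}\})$ we have $|\mathcal D|=J^{J/2}\prod_j\varrho_j$. Markov's inequality with $t=cR^{-6/5}$ gives
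\begin{equation}\label{eq:det}
\Pr\Big[\sum_{j\le J}\log(1/\varrho_j)\ge2R^{d+4/5}\Big]\le\exp(-cR^{d-2/5})\le\exp(-R^{d-1/2}).
\end{equation}

\underline{2. Good sets}. Divide the torus into cubes of side $h=1/\lceil R^{2a}\rceil$. Call $Y$ \emph{good} if every cube contains a point $u$ with $\varrho(u;Y)\ge\exp(-R^{1-2a})$. Subsets of good sets are good.

Suppose $X$ is not good, and pick a cube where it fails. With conditional probability at least $1/2$, this cube receives at least $cR^{d-a-2ad}$ of the points $u_{n+1},\dots,u_J$. Each of them contributes at least $R^{1-2a}$ to the sum in \eqref{eq:det}, whose terms are non-negative. Since $(3+2d)a<1/5$, the event in \eqref{eq:det} then occurs. So $X$ is good with probability at least $1-2\exp(-R^{d-1/2})$.
\vspace{3pt}

\underline{3. A small exceptional set}. We use Cartan's estimate \cite[Lecture 11, Theorem 4]{Levin}: if $g$ is holomorphic on $|z|\le2e$ and $g(0)=1$, then
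\[
\log|g(z)|\ge-\log(15e^3/\eta)\,\log\max_{|z'|\le2e}|g(z')|
\]
for $|z|\le1$ outside discs whose radii sum to at most $\eta$.

Let $Y$ be good. In a given cube, take $u_0$ and $f$ as in \eqref{eq:dual} with $|f(u_0)|\ge\exp(-R^{1-2a})$. For a unit vector $e$, the function $g(z)=f(u_0+z\sqrt d\,he)/f(u_0)$ has $\log\max|g|\le CR^{1-2a}$. Apply the estimate with $\eta=e^{-cR^a}$, integrate in polar coordinates about $u_0$, and sum over the cubes. Since $\varrho(\cdot\,;Y)\ge|f|$,
\begin{equation}\label{eq:cartan}
\big|\{u:\varrho(u;Y)<\exp(-R^{1-a})\}\big|\le Ce^{-cR^a}.
\end{equation}

\underline{4. Removing a few nodes}. Start with $Y=X$. While some $u\in Y$ has $\varrho(u;Y\setminus\{u\})<\exp(-R^{1-a})$, remove it. Let $r=\lceil y/\log R\rceil$. If $X$ is good and $r$ nodes get removed, there are distinct indices $i_1,\dots,i_r$ with the following property: for each $j\le r$, the set $Y_j=X\setminus\{u_{i_1},\dots,u_{i_j}\}$ is good and $\varrho(u_{i_j};Y_j)<\exp(-R^{1-a})$.

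Fix the indices. The conditions after the $j$-th depend only on the nodes in $Y_j$, and $u_{i_j}$ is independent of these. Integrating out $u_{i_1},u_{i_2},\dots$ in turn and using \eqref{eq:cartan}, the probability is at most $(Ce^{-cR^a})^r$. Summing over the indices gives $(Cne^{-cR^a})^r\le R^{-r}\le e^{-y}$.

So we may assume that the process stops at a set $Y$ for which $Z=X\setminus Y$ has fewer than $r$ nodes. By \eqref{eq:dual}, each $u\in Y$ has a function $f_u\in\mathcal P_{R_1}$ with $f_u(u)=1$, $f_u=0$ on $Y\setminus\{u\}$ and $\|f_u\|_\infty\le e^y$.
\vspace{3pt}

\underline{5. Restoring them}. Let $z_j(u)=e^{2\pi iu^{(j)}}$ for the $j$-th coordinate $u^{(j)}$, and ${\rm d}(u,u')=\max_j|z_j(u)-z_j(u')|$. For distinct nodes $u,u'$, take a maximizing $j$ and set
\[
\ell_{u,u'}=\frac{z_j(\cdot)-z_j(u')}{z_j(u)-z_j(u')}\in\mathcal P_1.
\]
It equals $1$ at $u$ and $0$ at $u'$, and its sup norm is $2/{\rm d}(u,u')$. For $u\in Z$ put $f_u=1-\sum_{u'\in Y}f_{u'}\ell_{u',u}$, which equals $1$ at $u$ and vanishes on $Y$. Then for every $u\in X$,
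\[
g_u=f_u\prod_{u'\in Z\setminus\{u\}}\ell_{u,u'}\in\mathcal P_{R_1+r}\subset\mathcal P_{R+2y}
\]
equals $1$ at $u$ and vanishes at all other nodes.

To bound $g_u$, let $P_u=\prod_{u'\in X\setminus\{u\}}\max\{1,1/(R\,{\rm d}(u,u'))\}$. By independence, $\E P_{u_i}^{1/2}\le(1+CR^{-d})^n\le C$. So $\max_uP_u\le e^{4y}$ except with probability $Cne^{-2y}\le e^{-y}$. On this event every product of linear factors in $g_u$ is at most $(2R)^re^{4y}$, and every single factor is at most $2Re^{4y}$. Hence $\|g_u\|_\infty\le e^{Cy}$. Finally, by Cauchy-Schwarz and Parseval's identity,
\[
|b_i|^2=\Big|\sum_jb_jg_{u_i}(u_j)\Big|^2\le e^{Cy}\sum_{|l|\le R+2y}\Big|\sum_jb_je^{2\pi il\cdot u_j}\Big|^2.
\]
Summing over $i\le n\le e^y$ proves the lemma. \qed

\end{document}
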